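\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bav}[1]{\langle #1\rangle_{\partial}}
\DeclareMathOperator{\Var}{Var}

\title[Strong diamagnetism for convex bodies of revolution]
{Strong diamagnetism at every field strength\\ for convex bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lowest eigenvalue of the magnetic Neumann Laplacian in a convex
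body of revolution, with a constant magnetic field along the axis, is strictly
increasing on the whole range of field strengths. The boundary may have edges and
vertices, and the lower bound on the derivative is the same for all such bodies.
Consequently the local third critical field is unique for every value of the
Ginzburg--Landau parameter. Without convexity monotonicity can fail, even if all
sections orthogonal to the field are discs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The operator and main results}
By a \emph{convex body of revolution} we mean a non-empty, bounded, open, convex
set $\Omega\subset\R^3$ that is invariant under rotations about the $x_3$ axis.
Spheroids, circular cylinders, cones and lenses are examples. For $B\geq0$ put
\[
\mathbf A=\frac B2(-x_2,x_1,0),
\]
and let $\Ham(B)=(-i\nabla+\mathbf A)^2$ be the Neumann operator, defined by the
quadratic form
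\[
W^{1,2}(\Omega)\ni\Psi\mapsto\int_\Omega|(-i\nabla+\mathbf A)\Psi|^2\ed x .
\]
We write $\lambda(B)$ for its lowest eigenvalue.

\begin{thm}\label{thm:main}
Let $\Omega$ be a convex body of revolution. For every $B>0$ the one-sided
derivatives $\lambda'_\pm(B)$ exist and satisfy
\begin{equation}\label{eq:main}
\lambda'_-(B)\geq\lambda'_+(B)\geq\frac1{200}\Bigl(\frac{\lambda(B)}{B}\Bigr)^3>0 .
\end{equation}
In particular, $B\mapsto\lambda(B)$ is strictly increasing on $[0,\infty)$.
\end{thm}

Let $\lambda_m(B)$ be the lowest eigenvalue of $\Ham(B)$ in angular momentum $m$
(see Section~\ref{sec:coord}). For $m\geq1$ the function $\lambda_m$ starts out
decreasing. Theorem~\ref{thm:main} follows from the next result, which says that
$\lambda_m$ can decrease only while it lies above $\lambda_{m-1}$.

\begin{thm}\label{thm:branches}
Let $\Omega$ be a convex body of revolution and let $B>0$.
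\begin{itemize}
\item[(i)] It holds that $\lambda_0(B)\leq B$ and
$\lambda_0'(B)\geq\frac12\bigl(\lambda_0(B)/B\bigr)^3$.
\item[(ii)] If $m\geq1$ and $\lambda_m(B)\leq\lambda_{m-1}(B)$, then
$\lambda_m'(B)\geq\frac1{200}$.
\end{itemize}
\end{thm}

The horizontal sections of a convex body of revolution are discs, and
monotonicity is known for the disc~\cite{LS}. The last theorem shows that this
property of the sections is not enough.

\begin{thm}\label{thm:counter}
There exists a bounded Lipschitz domain in $\R^3$, all of whose non-empty
horizontal sections are discs centered on the $x_3$ axis, and there exist
$0<B_1<B_2$, such that $\lambda(B_1)>\lambda(B_2)$.
\end{thm}

\begin{remark}
The constant $\frac1{200}$ is not optimal. Our proof uses the rotational symmetry
in an essential way. It does not cover tilted fields or general convex domains,
and it does not settle the question, raised in~\cite{LS}, of monotonicity at all
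fields in convex planar domains.
\end{remark}

\subsection{Motivation}

\subsubsection{Strong diamagnetism}
The diamagnetic inequality compares $\lambda(B)$ only with $\lambda(0)$. Strong
diamagnetism is the statement that $\lambda$ is increasing. It can fail in the
presence of a potential or for a variable field~\cite{Er,FS}, in thin
rings~\cite{FS,HK}, and for Robin boundary conditions~\cite{KS}.

Most positive results concern large fields. Fournais and Helffer proved eventual
monotonicity for smooth planar domains~\cite{FH07}. In three dimensions they
proved it under generic assumptions~\cite{FH09}, using the asymptotics of Helffer
and Morame~\cite{HM}. They require a certain effective energy to be non-constant
along each curve where the field is tangent to the boundary. This excludes
bodies of revolution, where a current can circulate freely around the axis.
Fournais and Persson~\cite{FP} treated the ball by expanding $\lambda(B)$ up to
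an error $o(1)$. They found an oscillating term and obtained
\[
\liminf_{B\to\infty}\lambda'_+(B)\geq\Theta_0-\tfrac12\delta_0\approx0.297,
\]
where $\Theta_0$ and $\delta_0$ are constants of the de~Gennes model. Such
expansions depend on the shape of the body. Edges and vertices can change even
the leading term~\cite{BDP}, and no expansion gives information at moderate
fields.

For all field strengths, the closest earlier result is the theorem of L\'ena and
Sundqvist~\cite{LS} that $\lambda$ is strictly increasing in the disc, as
conjectured by Helffer and L\'ena~\cite{HL}. Their proof is based on integral
representations of Kummer functions. The disc corresponds to the circular
cylinder in Theorem~\ref{thm:main}. For a general convex profile the variables do
not separate, and a different method is needed.

Two of our tools are known. First, the generators of magnetic translations map
solutions with angular momentum $m$ to solutions with angular momentum $m\pm1$.
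For the disc they are used in~\cite{LS} to derive Saint-James' formula for the
crossings of the branches. Second, on a convex boundary the Neumann condition
gives a sign to the normal derivative of the squared gradient, as in the formulas
of Reilly~\cite{Re} and Grisvard~\cite[Chapter~3]{Gr}. We combine these to reduce
Theorem~\ref{thm:branches}(ii) to a one-dimensional Riccati inequality in which
neither $\Omega$ nor the eigenvalue appears.

\subsubsection{Superconductivity}
Consider a superconductor of shape $\Omega$ and Ginzburg--Landau parameter
$\kappa$, in an axial field of strength $\kappa\sigma$. Its normal state is
linearly unstable exactly when $\lambda(\kappa\sigma)<\kappa^2$;
see~\cite{FH09}.

\begin{cor}\label{cor:GL}
Let $\Omega$ be a convex body of revolution. For every $\kappa>0$ the equation
$\lambda(\kappa\sigma)=\kappa^2$ has exactly one solution
$\sigma=H^{\mathrm{loc}}_{C_3}(\kappa)>0$, and
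\[
\bigl\{\sigma>0\bigm|\lambda(\kappa\sigma)<\kappa^2\bigr\}
=\bigl(0,H^{\mathrm{loc}}_{C_3}(\kappa)\bigr).
\]
\end{cor}

Thus, once the normal state has become stable, a further increase of the field
cannot destabilize it. If $\partial\Omega$ is smooth and $\kappa$ is large, this
interval is also the set of $\sigma>0$ for which the Ginzburg--Landau functional
has a non-trivial minimizer~\cite{FH09}.

\subsection{Organization of the paper}
In Sections~\ref{sec:reg}--\ref{sec:lower} the boundary is smooth.
Section~\ref{sec:reg} contains the regularity and the integration formulas that
we need. In Section~\ref{sec:trial} we apply the generator of a magnetic
translation to the ground state with angular momentum $m$, and estimate the energy
of the resulting trial state. Section~\ref{sec:lower} turns this estimate into a
lower bound on $\lambda_m'$, using the Riccati inequality of
Appendix~\ref{sec:riccati}. In Section~\ref{sec:proof} we remove the smoothness
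assumption and prove Theorems~\ref{thm:main} and~\ref{thm:branches} and
Corollary~\ref{cor:GL}. Theorem~\ref{thm:counter} is proved in
Section~\ref{sec:counter}.

\subsection{Cylindrical coordinates, auxiliary operators and quadratic forms}
\label{sec:coord}
We use cylindrical coordinates $(r,\varphi,z)$, with $z=x_3$. On functions
$f(r,z)e^{-im\varphi}$, $m\in\mathbb Z$, the operator and its form become
\[
\Ham_m(B)=-\Delta+\Bigl(\frac{Br}2-\frac mr\Bigr)^2,\qquad
\q_m[f]=\int_\Omega|\nabla f|^2+\Bigl(\frac{Br}2-\frac mr\Bigr)^2|f|^2\ed x .
\]
The form domain consists of those $f$ for which
$fe^{-im\varphi}\in W^{1,2}(\Omega)$. By the usual positivity argument, the lowest
eigenvalue $\lambda_m(B)$ of $\Ham_m(B)$ is simple, with a normalized
eigenfunction $f$ that is positive off the axis. Hence $\lambda_m$ is analytic in
$B$, and
\begin{equation}\label{eq:FH}
\lambda_m'(B)=\int_\Omega\Bigl(\frac{Br^2}2-m\Bigr)f^2\ed x .
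\end{equation}
Since $\lambda_{-m}(B)=\lambda_m(B)+2mB$, we have
\begin{equation}\label{eq:min}
\lambda(B)=\min_{m\geq0}\lambda_m(B).
\end{equation}
Replacing $(\Omega,B)$ by $(\sqrt B\,\Omega,1)$ leaves $\lambda_m/B$ and
$\lambda_m'$ unchanged. When $B=1$ we use the notation
\begin{equation}\label{eq:notation}
\begin{gathered}
s=\frac{r^2}2,\qquad d=s-m,\qquad
\xi=\frac r2-\frac mr,\qquad \zeta=\frac r2+\frac mr,\\
H=2\xi\zeta=s-\frac{m^2}s=2d-\frac{d^2}s,\qquad a=1+2r\zeta=2s+2m+1 .
\end{gathered}
\end{equation}
Note that $d=r\xi$, $\xi+\zeta=r$ and $\zeta^2=\xi^2+2m$, and that
\begin{equation}\label{eq:xizeta}
\partial_r\xi=\frac\zeta r,\qquad \partial_r\zeta=\frac\xi r,\qquad
\Delta\xi=\frac\xi{r^2},\qquad \Delta\zeta=\frac\zeta{r^2}.
\end{equation}

\section{Regularity and integration by parts}\label{sec:reg}

Until the end of Section~\ref{sec:lower}, $\Omega$ is a convex body of revolution
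with $C^\infty$ boundary and $B=1$. We fix $m\geq0$ and write
$\lambda_m=\lambda_m(1)$ and $\lambda_m'=\lambda_m'(1)$. The normalized positive
ground state of $\Ham_m(1)$ is called $f$. The exterior unit normal is $n$, and
its radial component $n_r$ is non-negative.

\begin{lemma}\label{lem:reg}
We have $f=r^mg$, where $g\in C^\infty(\overline\Omega)$ is strictly positive on
$\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\widetilde\Omega\subset\R^{2m+2}\times\R$ be the body with the same profile
as $\Omega$, where $r$ now denotes the length of the first component. Near the
two poles, $\partial\Omega$ is the graph of a smooth function of $r^2$. Therefore
$\partial\widetilde\Omega$ is smooth, and $n_r/r$ is a smooth function on it. Let
$g$ be the first eigenfunction of $-\Delta+r^2/4-m$ in $\widetilde\Omega$, with
the boundary condition $\partial_ng+m(n_r/r)g=0$. It is smooth up to the boundary
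and, being simple, depends only on $(r,z)$. By the maximum principle and Hopf's
lemma it can be taken strictly positive on the closure.

Restrict $g$ to $\overline\Omega$. A direct calculation shows that
$r^mge^{-im\varphi}=(x_1-ix_2)^mg$ is a smooth Neumann eigenfunction of $\Ham(1)$.
Since $r^mg$ is not orthogonal to $f$, it is a multiple of $f$.
\end{proof}

Off the axis we put $\ell=\log f$ and $\LL=\Delta+2\nabla\ell\cdot\nabla$. The
eigenvalue problem reads
\begin{equation}\label{eq:ell}
\Delta\ell+|\nabla\ell|^2=\xi^2-\lambda_m\quad\text{in }\Omega,\qquad
\partial_n\ell=0\quad\text{on }\partial\Omega .
\end{equation}
We abbreviate
\[
\av F=\int_\Omega Ff^2\ed x,\qquad \bav F=\int_{\partial\Omega}Ff^2\ed S .
\]
Thus $\lambda_m'=\av d$. The divergence theorem gives
\begin{equation}\label{eq:green}
\bav{F_1\partial_nF_2}=\av{\nabla F_1\cdot\nabla F_2+F_1\LL F_2}.
\end{equation}
In every use of~\eqref{eq:green} below, the vector field $f^2F_1\nabla F_2$ and
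its divergence are smooth off the axis and bounded, by Lemma~\ref{lem:reg}. So the
axis gives no contribution. The choice $F_1=1$, $F_2=\ell$ yields
\begin{equation}\label{eq:trace}
\av{\Delta\ell}=-2\av{|\nabla\ell|^2}.
\end{equation}
Finally, $\nabla\ell$ is tangent to $\partial\Omega$. Differentiating
$n\cdot\nabla\ell=0$ along $\nabla\ell$ and using convexity, we get
\begin{equation}\label{eq:convex}
\partial_n|\nabla\ell|^2=-2\,\mathrm{II}(\nabla\ell,\nabla\ell)\leq0
\quad\text{on }\partial\Omega,
\end{equation}
where $\mathrm{II}$ is the second fundamental form.

\section{A trial state with lower angular momentum}\label{sec:trial}

\subsection{Statement}
Let $m\geq1$, and define
\[
u=\partial_r\ell,\qquad t=u+\xi,\qquad \tau=\frac tr,\qquad
v=(\partial_r+\zeta)f=(u+\zeta)f .
\]
Here $t$ is the radial derivative of the smooth, rotation invariant function
$\log g+r^2/4$. Hence $\tau$, $\nabla t$ and $\nabla\ell_z$ are bounded. Moreover,
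\[
ve^{-i(m-1)\varphi}=(x_1-ix_2)^{m-1}\bigl(2mg+r\partial_rg+\tfrac12r^2g\bigr)
\]
is smooth on $\overline\Omega$, so $v$ belongs to the domain of $\q_{m-1}$. We set
\[
Q=\q_{m-1}[v]-\lambda_m\|v\|^2 .
\]

\begin{prop}\label{prop:trial}
With $H$ and $a$ from~\eqref{eq:notation}, it holds that
\begin{equation}\label{eq:trial}
Q\leq\bav{Hn_r/r}+\av{H-\tfrac58+\tau-a\tau^2}.
\end{equation}
\end{prop}

\subsection{Proof}

\subsubsection{Differentiating the equation}
Differentiation of~\eqref{eq:ell} with respect to $r$ and $z$ gives
\begin{equation}\label{eq:Lu}
\LL u=\frac u{r^2}+\frac{2\xi\zeta}r,\qquad \LL\ell_z=0 .
\end{equation}
Together with~\eqref{eq:xizeta} and $\LL r=1/r+2u$, this implies
\begin{gather}
\LL(u+\zeta)=\frac{1+2d}{r^2}(u+\zeta),\qquad \LL t=\frac a{r^2}\,t,
\label{eq:Lt}\\
\LL(ru)=2\Bigl(u_r+\frac ur\Bigr)+2u^2+H=2(t_r+\tau-1)+2u^2+H .\label{eq:Lru}
\end{gather}
Since $\Ham_{m-1}(1)-\Ham_m(1)=(1+2d)/r^2$, the first identity in~\eqref{eq:Lt}
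says that $v$ solves $\Ham_{m-1}(1)v=\lambda_mv$ in $\Omega$, although it need not
satisfy the boundary condition. We apply Green's formula to the smooth function
$ve^{-i(m-1)\varphi}$, and use $\mathbf A\cdot n=0$ and $\partial_nf=0$. The result
is
\begin{equation}\label{eq:Qbd}
Q=\int_{\partial\Omega}v\,\partial_nv\ed S=\bav{(u+\zeta)\partial_n(u+\zeta)} .
\end{equation}

\subsubsection{Using the convexity}
We add two more boundary terms to~\eqref{eq:Qbd}. By~\eqref{eq:green},
\eqref{eq:Lu} and~\eqref{eq:Lt}, they satisfy
\begin{equation}\label{eq:two}
\begin{aligned}
\bav{t\,\partial_nt}&=\av{|\nabla t|^2+a\tau^2}\geq\av{t_r^2+a\tau^2},\\
\bav{\ell_z\partial_n\ell_z}&=\av{|\nabla\ell_z|^2}\geq\av{\ell_{zz}^2}.
\end{aligned}
\end{equation}
From $t=u+\xi$, $\xi+\zeta=r$ and~\eqref{eq:xizeta} we obtain the following
identity on $\partial\Omega$, away from the poles:
\[
(u+\zeta)\partial_n(u+\zeta)+t\,\partial_nt+2\ell_z\partial_n\ell_z
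=\partial_n|\nabla\ell|^2+\partial_n(ru)+H\frac{n_r}r .
\]
After multiplication by $f^2$ every term is bounded, and we integrate over
$\partial\Omega$. The first term on the right is non-positive
by~\eqref{eq:convex}. For the second, \eqref{eq:green} gives
$\bav{\partial_n(ru)}=\av{\LL(ru)}$. With~\eqref{eq:Lru}, \eqref{eq:Qbd}
and~\eqref{eq:two} we conclude that
\begin{equation}\label{eq:almost}
Q\leq\bav{Hn_r/r}
+\av{2(t_r+\tau-1)-t_r^2-2\ell_{zz}^2+2u^2+H-a\tau^2}.
\end{equation}

\subsubsection{Eliminating the second derivatives}
Since $\Delta\ell=t_r+\tau-1+\ell_{zz}$, completing squares gives
\[
2(t_r+\tau-1)-t_r^2-2\ell_{zz}^2
=\Delta\ell+\tau-\tfrac58-\bigl(t_r-\tfrac12\bigr)^2
-2\bigl(\ell_{zz}+\tfrac14\bigr)^2 .
\]
By~\eqref{eq:trace}, $\av{\Delta\ell+2u^2}=-2\av{\ell_z^2}\leq0$. Inserting these
two facts in~\eqref{eq:almost} proves~\eqref{eq:trial}.\qed

\section{Lower bounds on the derivatives}\label{sec:lower}

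The right-hand side of~\eqref{eq:trial} contains no derivative with respect to
$z$. We can therefore estimate it on one horizontal section at a time.

\begin{prop}\label{prop:lower}
For $m\geq1$ it holds that
\begin{equation}\label{eq:lower}
\lambda_m'\geq\frac1{200}-(\lambda_m+2m)\,(\lambda_m-\lambda_{m-1})_+ .
\end{equation}
\end{prop}

\begin{proof}
Let $G=G(s)$ and $\theta\geq0$ be given by Lemma~\ref{lem:riccati}, and let a dot
denote differentiation with respect to $s$. Fix $z$, and write the corresponding
section of $\Omega$ as $\{s<s_0\}$. We have
\[
\partial_s(f^2)=\frac{2u}rf^2=\Bigl(2\tau-\frac ds\Bigr)f^2 .
\]
The function $f$ vanishes at $s=0$, $G\geq H$, and $G$ has no upward jump.
Therefore
\[
H(s_0)f^2\big|_{s=s_0}\leq
\int_0^{s_0}\Bigl(\dot G+2G\tau-\frac{Gd}s\Bigr)f^2\ed s .
\]
We multiply by $2\pi$ and integrate in $z$, to get
$\bav{Hn_r/r}\leq\av{\dot G+2G\tau-Gd/s}$. Next we insert this
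in~\eqref{eq:trial}, and use $H=2d-d^2/s$ together with
\[
(2G+1)\tau-a\tau^2\leq\frac{(G+\frac12)^2}a .
\]
With $\RR[G]$ from~\eqref{eq:R}, Lemma~\ref{lem:riccati} then yields
\[
Q\leq\av{2d-\RR[G]}\leq(2+\theta)\Bigl(\av d-\frac1{200}\Bigr)
=(2+\theta)\Bigl(\lambda_m'-\frac1{200}\Bigr).
\]
On the other hand, $Q\geq(\lambda_{m-1}-\lambda_m)\|v\|^2$ by the variational
principle, and
\[
\|v\|^2\leq2\av{u^2+\zeta^2}=2\av{u^2+\xi^2}+4m\leq2\lambda_m+4m .
\]
Since $2+\theta\geq2$, inequality~\eqref{eq:lower} follows.
\end{proof}

\begin{prop}\label{prop:zero}
It holds that $\lambda_0\leq1$ and $\lambda_0'\geq\frac12\lambda_0^3$.
\end{prop}

\begin{proof}
The function $f_0=e^{-r^2/4}$ solves $\Ham_0(1)f_0=f_0$ in $\Omega$, and
$\partial_nf_0\leq0$ on $\partial\Omega$. Hence $\q_0[f_0]\leq\|f_0\|^2$, and
$\lambda_0\leq1$.

For $m=0$ the function $\ell$ is smooth on $\overline\Omega$. Put $V=r^2/4$,
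$K=\av{|\nabla\ell|^2}$ and $E=\av V$, so that $\lambda_0=K+E$ and
$\lambda_0'=2E$. By~\eqref{eq:ell}, $\LL\partial_j\ell=\partial_jV$ for $j=1,2,3$.
Thus~\eqref{eq:green} and~\eqref{eq:convex} give
$\av{|\nabla^2\ell|^2+\nabla V\cdot\nabla\ell}\leq0$. Using~\eqref{eq:trace} and
$|\nabla V|^2=V$, we get
\[
\tfrac43K^2=\tfrac13\av{\Delta\ell}^2\leq\av{|\nabla^2\ell|^2}\leq\sqrt{EK},
\]
so $E\geq\frac{16}9K^3$. If $E<\lambda_0/4$, then $K>3\lambda_0/4$ and
$E\geq\frac34\lambda_0^3$. Otherwise $E\geq\lambda_0/4\geq\lambda_0^3/4$. In both
cases $2E\geq\frac12\lambda_0^3$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:branches}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:branches}}
By scaling it is enough to consider $B=1$. We show that
Propositions~\ref{prop:lower} and~\ref{prop:zero} hold for every convex body of
revolution; they clearly imply the theorem.

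After a translation along the axis we may assume that $0\in\Omega$. Convolving the
Minkowski functional of $\Omega$ with a radial mollifier and taking sublevel sets,
we find smooth convex bodies of revolution $\Omega_k$ with
\[
\Omega\subset\Omega_k\subset(1+\epsilon_k)\Omega,\qquad\epsilon_k\to0 .
\]
Let $\lambda_m^{(k)}(B)$ be the corresponding eigenvalues, and fix $m$ and $B>0$.
Dilating the ground state of $\Omega$ by the factor $1+\epsilon_k$ and restricting
it to $\Omega_k$ shows that $\limsup_k\lambda_m^{(k)}(B)\leq\lambda_m(B)$.

In particular, the normalized ground states $\Psi_k$ of angular momentum $m$ are
bounded in $W^{1,2}(\Omega_k)$. The domains $\Omega_k$ satisfy a uniform cone
condition, so the $\Psi_k$ are bounded in $L^6(\Omega_k)$. It follows that
$\|\Psi_k\|_{L^2(\Omega_k\setminus\Omega)}\to0$. Restricting $\Psi_k$ to $\Omega$
now gives $\liminf_k\lambda_m^{(k)}(B)\geq\lambda_m(B)$. Thus
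$\lambda_m^{(k)}(B)\to\lambda_m(B)$.

Each function $\lambda_m^{(k)}(B)+mB$ is concave as a function of $B^2$, being an
infimum of affine functions. The limit is differentiable, so the derivatives
converge as well. We can therefore pass to the limit in both propositions.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
For $B$ in a bounded interval, $\lambda_m(B)\to\infty$ uniformly as $m\to\infty$.
Locally, then, the minimum in~\eqref{eq:min} involves finitely many analytic
functions. Hence $\lambda$ is continuous, and $\lambda'_+(B)$ and $\lambda'_-(B)$
are the smallest and the largest of the numbers $\lambda_m'(B)$ with
$\lambda_m(B)=\lambda(B)$.

Let $B>0$ and take such an $m$. We have $0<\lambda(B)\leq\lambda_0(B)\leq B$. If
$m=0$, then~\eqref{eq:main} follows from Theorem~\ref{thm:branches}(i). If
$m\geq1$, then $\lambda_m(B)\leq\lambda_{m-1}(B)$, and
Theorem~\ref{thm:branches}(ii) applies. A continuous function with positive right
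derivative is strictly increasing.\qed

\subsection{Proof of Corollary~\ref{cor:GL}}
Since $\lambda(0)=0$, it only remains to recall why $\lambda(B)\to\infty$. Suppose
that $\lambda$ is bounded, and let $\Psi_B$ be normalized ground states. By the
diamagnetic inequality the functions $|\Psi_B|$ are bounded in $W^{1,2}(\Omega)$,
and hence precompact in $L^2(\Omega)$. For $\chi\in C_0^\infty(\Omega)$, the
standard lower bound for compactly supported functions gives
\[
B\|\chi\Psi_B\|^2\leq\|(-i\nabla+\mathbf A)(\chi\Psi_B)\|^2\leq C_\chi .
\]
So every limit of $|\Psi_B|$ as $B\to\infty$ is zero, which contradicts the
normalization.\qed

\section{A body with a flange, Proof of Theorem~\ref{thm:counter}}
\label{sec:counter}

The example is a flat core surrounded by a much thinner flange. The core acts on
the flange as a Dirichlet wall, so we begin with an annulus. In this section
$D=-i\nabla+\frac B2(-x_2,x_1)$ acts in the plane.

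\subsection{An annulus with mixed boundary conditions}
Let $w=7/4$, and let $\mu(B)$ be the lowest eigenvalue of $D^2$ in
$\{R<r<R+w\}$, with Dirichlet condition at $r=R$ and Neumann condition at
$r=R+w$.

\begin{lemma}\label{lem:annulus}
If $R$ is large, there exist $1<B_1<B_2$ with $\mu(B_2)<\mu(B_1)<0.95$.
\end{lemma}

\begin{proof}
All error terms refer to $R\to\infty$ and are uniform for $B\in[1,1.01]$. Let
$\mu_m(B)$ be the lowest eigenvalue in angular momentum $m$, and call $m$
\emph{active} if $\mu_m(B)=\mu(B)$. Put $\xi=Br/2-m/r$ and $d=r\xi$.

The first two radial eigenvalues without magnetic field tend to
$\alpha=\pi^2/(4w^2)=0.805\ldots$ and $9\alpha$. Consider the trial state
$\sin\bigl(\pi(r-R)/(2w)\bigr)$. Its normalized square has variance
$w^2(\frac1{12}-\frac4{\pi^4})$ on $(R,R+w)$, and we can choose $m$ so that $\xi$
vanishes within distance $O(1/R)$ of its mean. This gives
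\[
\mu(B)\leq\alpha+B^2w^2\Bigl(\frac1{12}-\frac4{\pi^4}\Bigr)+o(1)
<\alpha+0.135<0.95 .
\]
Let $m$ be active, let $f$ be the normalized radial ground state, and let
$\av\cdot$ denote the mean with respect to $f^2$. Then $E=\av{\xi^2}<0.14$ for
large $R$. Put $M=\mu_m'(B)=\av d$. Using $rf$ as a trial state in angular momenta
$m\mp1$ gives $2\pm2M\geq0$. Thus $|M|\leq1$, and
\begin{equation}\label{eq:range}
\tfrac12BR^2-1\leq m\leq\tfrac12B(R+w)^2+1 .
\end{equation}
For large $R$, no $m$ is therefore active at both $B=1$ and $B=1.01$. So there is
a point $B=B_1\in(1,1.01)$ with two active indices $m$ and $m-k$, $k\geq1$.
By~\eqref{eq:range}, $k\leq BwR+O(1)$.

The potentials of the indices $m-k$ and $m$ differ by
\[
W=\frac{k^2+2kd}{r^2}=\frac{k^2}{r^2}+\frac{2k\xi}r .
\]
With $r_0=\sqrt{2m/B}=R+O(1)$ we have $d/r^2=(d-2\xi^2/B)/r_0^2$. The oscillation
of $k^2/r^2$ on the annulus is $O(k/R^2)$. Hence
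\begin{align*}
\av W&=\frac k{r_0^2}\Bigl(k(1+o(1))+2M-\frac{4E}B\Bigr)\leq B^2w^2+o(1)<3.2,\\
\Var W&=\av{W^2}-\av W^2\leq\frac{k^2}{r_0^2}\bigl(4E+o(1)\bigr).
\end{align*}
Let $T$ be the radial operator with index $m-k$, minus $\mu(B)$. Its spectrum lies
in $\{0\}\cup[6.2,\infty)$, and $Tf=Wf$. As in Temple's inequality we get
$0\leq6.2\av W\leq\av{W^2}$, and therefore $3\av W\leq\Var W$. This gives
\[
2M\leq4E-k\Bigl(1-\frac43E-o(1)\Bigr)\leq\frac{16}3E-1+o(1)<0 .
\]
For $B_2$ slightly larger than $B_1$ we conclude that
$\mu(B_2)\leq\mu_m(B_2)<\mu(B_1)$.
\end{proof}

\subsection{A weighted disc}
Fix $R$, $B_1$ and $B_2$ as in Lemma~\ref{lem:annulus}, with $8/R^2<0.05$. For
$0<\eta<1$ define, on the disc $U=\{r<R+w\}$,
\[
\chi=\bigl(\max\{1-r^2/R^2,\eta\}\bigr)^2,\qquad
\Lambda_\eta(B)=\inf_\phi\frac{\int_U\chi^2|D\phi|^2\ed x}{\int_U\chi^2|\phi|^2\ed x}.
\]
Since $\chi$ is constant on the annulus, $\Lambda_\eta(B_2)\leq\mu(B_2)$. With
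$\psi=\chi\phi$ and $r_\eta=R\sqrt{1-\eta}$, integration by parts gives
\[
\int_U\chi^2|D\phi|^2\ed x=\int_U|D\psi|^2\ed x
+\int_{r<r_\eta}\frac{\Delta\chi}\chi|\psi|^2\ed x
+\frac{4r_\eta}{R^2\eta}\int_{r=r_\eta}|\psi|^2\ed S ,
\]
and $\Delta\chi/\chi\geq-8/R^2$ for $r<r_\eta$. Take $B=B_1$ and let $\eta\to0$.
The normalized minimizers $\psi_\eta$ are bounded in $W^{1,2}(U)$, and their traces
on $\{r=r_\eta\}$ tend to zero. Every weak limit is thus normalized and vanishes
on $\{r=R\}$. The Dirichlet eigenvalue of the inner disc is at least $B_1$, so
\[
\liminf_{\eta\to0}\Lambda_\eta(B_1)\geq\min\bigl\{B_1-8/R^2,\ \mu(B_1)\bigr\}
=\mu(B_1).
\]
We fix $\eta$ so small that $\Lambda_\eta(B_1)>\Lambda_\eta(B_2)$.

\subsection{End of proof of Theorem~\ref{thm:counter}}
Let
\[
\Omega=\bigl\{x\in\R^3\bigm|r<R+w,\ |z|<\epsilon\chi(r)^2\bigr\}.
\]
The function $\chi$ is positive, Lipschitz and non-increasing, so $\Omega$ is a
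Lipschitz domain whose horizontal sections are discs. Trial states independent of
$z$ give $\lambda(B_2)\leq\Lambda_\eta(B_2)$.

For the lower bound, write $\Psi(x)=\Phi(x_1,x_2,y)$ with $z=\epsilon\chi^2y$ and
$|y|<1$. The chain rule gives $|D\Phi|\leq|D\Psi|+C\epsilon|\partial_z\Psi|$, with
$C$ independent of $\epsilon$. Hence
\[
|D\Phi|^2\leq(1+C^2\epsilon^2)\,|(-i\nabla+\mathbf A)\Psi|^2 .
\]
The Jacobian is $\epsilon\chi^2$, so applying the definition of $\Lambda_\eta$ for
each fixed $y$ yields $\lambda(B_1)\geq\Lambda_\eta(B_1)/(1+C^2\epsilon^2)$. For
small $\epsilon$ this is larger than $\lambda(B_2)$.\qed

\appendix

\section{A Riccati inequality}\label{sec:riccati}

\subsection{Statement}
Recall that $d=s-m$, $H=s-m^2/s$ and $a=2s+2m+1$. For a function $G$ of $s>0$ put
\begin{equation}\label{eq:R}
\RR[G]=\frac58+\frac{d(d+G)}s-\dot G-\frac{(G+\frac12)^2}a .
\end{equation}

\begin{lemma}\label{lem:riccati}
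Let $m\geq1$ be an integer. Put $\theta=\frac16$ if $m=1$, and $\theta=0$ if
$m\geq2$. There is a piecewise $C^1$ function $G$ on $[0,\infty)$, without upward
jumps, such that $G\geq H$ and, except at finitely many points,
\[
\RR[G]+\theta d\geq\frac{2+\theta}{200}.
\]
\end{lemma}

\subsection{Proof}
Since $H+\frac12=\frac{ad}{2s}+\frac m{2s}$, the substitution $G=H+\gamma$ gives
\begin{equation}\label{eq:gamma}
\begin{gathered}
\RR[H+\gamma]=\mathcal V-\dot\gamma-\frac1a\Bigl(\gamma+\frac m{2s}\Bigr)^2,\\
\mathcal V=\frac12\Bigl(1-\frac ms\Bigr)^2(3s+m)-\frac58-\frac{3m^2}{4s^2}.
\end{gathered}
\end{equation}
In particular $\RR[H]$ is increasing for $s\geq m$. In each case we take $G=H$ for
$s\geq s_*$, where $s_*>m$. On that half-line it is enough to check the inequality
for $\RR[H]$ at $s_*$.

\subsubsection{Proof for $m=1$}
Take $s_*=2$, where $\RR[H]=\frac3{56}$. For $s\leq2$ let
$G=1-\frac34s+\frac12s^2$. Then
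\[
G-H=\frac{(s-2)^2(2s+1)}{4s}\geq0,\qquad
\RR[G]=\frac{(2s-3)^2(2+4s-s^2)}{16(2s+3)}.
\]
On $[0,2]$ we have $2+4s-s^2\geq\frac23(2s+3)$, so
$\RR[G]\geq\frac16(d-\frac12)^2$. It follows that
$\RR[G]+\frac16d\geq\frac1{24}$, which is more than required.

\subsubsection{Proof for $m=2$}
Take $s_*=\frac{10}3$, where $\RR[H]>\frac1{20}$. For $-2\leq d<\frac43$ let
$G=\frac54+\frac14d+\frac5{16}d^2$. If $d\leq0$, then $G>0\geq H$. On
$[0,\frac43]$ the polynomial
\[
16s(G-H)=40-36d-2d^2+5d^3
\]
decreases to the value $\frac8{27}$. Thus $G\geq H$, and the jump at $s_*$ is
downward. Moreover,
\begin{align*}
256(9+2d)\RR[G]&=80-32d+d^2(424+120d-25d^2)\\
&\geq80-32d+84d^2\geq\tfrac{256}{100}(9+2d).
\end{align*}
Hence $\RR[G]\geq\frac1{100}$.

\subsubsection{Proof for $m\geq3$ and $s\leq m$}
Write $p=\sqrt m$ and let $G=p-\frac14$, so that $G>0\geq H$. With $y=2d+p$ we
have
\[
\RR[G]=\frac38+\frac{y^2}{4s}-\frac{(p+\frac14)^2}a,\qquad
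4s\leq a=4m+1-p+y\leq4m+1 .
\]
Therefore
\[
a\,\RR[G]\geq\frac{p^2}2-\frac{7p}8+\frac5{16}+y^2+\frac38y
\geq\frac{p^2}2-\frac{7p}8+\frac14\geq\frac{4p^2+1}{100},
\]
where the last step uses $p\geq\sqrt3$. Hence $\RR[G]\geq\frac1{100}$.

\subsubsection{Proof for $m\geq3$ and $s\geq m$, final step}
Take $s_*=m+p$. For $m\leq s\leq s_*$ put
\[
x=\frac dp\in[0,1],\qquad\delta=\frac1p,\qquad b=\delta x,\qquad
G=H+\gamma,\quad\gamma=\Bigl(p-\frac14\Bigr)(1-x)^2 .
\]
Then $G$ is continuous on $[0,\infty)$ and $G\geq H$. Since $s=m(1+b)$, we find
\[
\mathcal V=2x^2-\frac{11}8+b(1-2x^2)
+\frac{b\,\bigl[2-5b-4b^2-2x^2(1-4b-4b^2)\bigr]}{4(1+b)^2}.
\]
We claim that the square bracket is non-negative. It is affine in $x^2$, and
$3b^2\leq x^2\leq1$. For $x^2=1$ it equals $3b+4b^2$. For $x^2=3b^2$ it equals
\[
2-5b-10b^2+24b^3+24b^4=24\Bigl(b^2+\frac b2-\frac13\Bigr)^2+3b-\frac23 .
\]
The left-hand expression is positive for $b\leq\frac14$, and the right-hand one
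for $b\geq\frac14$. This proves the claim.

We now use~\eqref{eq:gamma}, with $-\dot\gamma=(2-\frac\delta2)(1-x)$,
$m/(2s)\leq\frac12$ and $a\geq4m+1$. Writing $y=1-x$, we obtain
\[
\RR[G]\geq\frac18+2\Bigl(x-\frac12\Bigr)^2\bigl(1-\delta(1+x)\bigr)
-\frac{\bigl(y^2+\frac\delta4(2-y^2)\bigr)^2}{4+\delta^2}.
\]
The last fraction is non-decreasing in $\delta\in[0,1]$, because
$2-y^2\geq\delta y^2$. So the right-hand side is non-increasing in $\delta$. As
$\delta\leq1/\sqrt3<\frac7{12}$, it follows that
\[
\RR[G]\geq P(y):=\frac18+\frac{(7y-2)(2y-1)^2}{24}-\frac{(41y^2+14)^2}{10^4}.
\]
Expanding, one checks that
\begin{multline*}
30000\Bigl(P(y)-\frac1{100}\Bigr)=362(1-y)+141y(1-y)(6y-5)^2+33y^4\\
+y\,(21464y^2-36459y+15587).
\end{multline*}
The last quadratic has negative discriminant, so $P\geq\frac1{100}$ on $[0,1]$.
Finally, $\gamma=\dot\gamma=0$ at $s_*$, so $\RR[H]\geq\frac1{100}$ there as
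well.\qed

\begin{thebibliography}{99}

\bibitem{BDP} V.~Bonnaillie-No\"el, M.~Dauge, and N.~Popoff.
Ground state energy of the magnetic Laplacian on corner domains.
\emph{M\'em. Soc. Math. Fr.}, 145, 2016.

\bibitem{Er} L.~Erd\H{o}s.
Dia- and paramagnetism for nonhomogeneous magnetic fields.
\emph{J. Math. Phys.}, 38:1289--1317, 1997.

\bibitem{FH07} S.~Fournais and B.~Helffer.
Strong diamagnetism for general domains and application.
\emph{Ann. Inst. Fourier}, 57:2389--2400, 2007.

\bibitem{FH09} S.~Fournais and B.~Helffer.
On the Ginzburg--Landau critical field in three dimensions.
\emph{Comm. Pure Appl. Math.}, 62:215--241, 2009.

\bibitem{FP} S.~Fournais and M.~Persson.
Strong diamagnetism for the ball in three dimensions.
\emph{Asymptot. Anal.}, 72:77--123, 2011. arXiv:0911.4838.

\bibitem{FS} S.~Fournais and M.~Persson Sundqvist.
Lack of diamagnetism and the Little--Parks effect.
\emph{Comm. Math. Phys.}, 337:191--224, 2015.

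\bibitem{Gr} P.~Grisvard.
\emph{Elliptic problems in nonsmooth domains}. Pitman, Boston, 1985.

\bibitem{HK} B.~Helffer and A.~Kachmar.
Thin domain limit and counterexamples to strong diamagnetism.
arXiv:1905.06152.

\bibitem{HL} B.~Helffer and C.~L\'ena.
Eigenvalues of the Neumann magnetic Laplacian in the unit disk.
arXiv:2411.11721.

\bibitem{HM} B.~Helffer and A.~Morame.
Magnetic bottles for the Neumann problem: curvature effects in the case of
dimension~3 (general case).
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 37:105--170, 2004.

\bibitem{KS} A.~Kachmar and M.~P. Sundqvist.
Counterexample to strong diamagnetism for the magnetic Robin Laplacian.
arXiv:1910.12499.

\bibitem{LS} C.~L\'ena and M.~Sundqvist.
Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the
disk. arXiv:2609.08774, 2026.

\bibitem{Re} R.~C. Reilly.
Applications of the Hessian operator in a Riemannian manifold.
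\emph{Indiana Univ. Math. J.}, 26:459--472, 1977.

\end{thebibliography}

\end{document}
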